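\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Levi}{\mathcal{L}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\fields}{\mathcal{V}}
\newcommand{\dirs}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A union of balls without closed positive currents]
{An increasing union of two-dimensional balls\\ without curves or closed positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complex surface that is an increasing union of copies of the ball in $\C^2$ and carries no non-zero closed positive $(1,1)$-current. Consequently it has no closed curves, no non-constant meromorphic functions and no K\"ahler metric. It is an Oka manifold diffeomorphic to $\R^4$, and it has no holomorphic foliations. The currents are eliminated by applying Stokes' theorem to families of tori in $\C^2$ that are complex-analytic outside a prescribed small patch.
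\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

An increasing union of domains of holomorphy in $\C^n$ is a domain of holomorphy \cite{BS}, but an abstract manifold exhausted by Stein open sets need not be Stein. The first example, due to Forn{\ae}ss \cite{F76}, is three-dimensional and rests on a phenomenon discovered by Wermer \cite{We}. Two-dimensional examples were given in \cite{F77} and \cite{Wo}, and a holomorphically separable one in \cite{KO}. Forn{\ae}ss and Stout \cite{FS} found a union of three-dimensional polydiscs on which all holomorphic functions are constant. The following theorem \cite{BF} goes furthest in this direction (a \emph{long $\C^n$} is an increasing union of open sets biholomorphic to $\C^n$).
\medskip

\noindent{\bf Theorem (Boc Thaler--Forstneri\v c).} {\em For each $n\geq 2$ there is a long $\C^n$ on which every holomorphic or plurisubharmonic function is constant.}
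\medskip

These manifolds are direct limits of embeddings $\C^n\to\C^n$ that enlarge polynomial hulls. The embeddings take polynomially convex sets to rationally convex sets. As is noted in \cite{BF}, the limits therefore still carry non-constant meromorphic functions, and hence hypersurfaces. Boc Thaler and Forstneri\v c ask whether a long $\C^n$ can lack meromorphic functions, and whether it can lack subvarieties of positive dimension \cite[\S 1, Problems (D) and (E)]{BF}. We have not found an answer in the literature even for arbitrary increasing unions of Stein manifolds. Thus we consider two questions about such a union:
\begin{enumerate}
\item[1)] Must it carry a non-constant meromorphic function, or at least a closed complex curve?
\item[2)] Must it carry a K\"ahler metric?
\end{enumerate}
On a surface, a curve and a K\"ahler form are both closed positive $(1,1)$-currents. Our main theorem therefore answers both questions negatively, in the lowest possible dimension and with balls as the exhausting sets.

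\begin{theorem}\label{T:main}
There is a complex surface $X$, which is the union of open sets $X_1\Subset X_2\Subset\cdots$, with the following properties.
\begin{enumerate}
\item[a)] For each $j$ there is a locally biholomorphic map $\Psi_j:\C^2\to X$ that takes a Euclidean ball biholomorphically onto $X_j$.
\item[b)] Every closed positive $(1,1)$-current on $X$ is zero.
\item[c)] No symplectic form tames the complex structure of $X$.
\item[d)] $X$ has no holomorphic foliation by curves, even with singularities.
\end{enumerate}
\end{theorem}

Recall that $\omega$ tames $J$ if $\omega(\xi,J\xi)>0$ for all tangent vectors $\xi\neq0$. By a foliation we always mean one given locally by holomorphic vector fields with isolated zeros, which agree on overlaps up to nowhere-vanishing factors. Part (a) gives many holomorphic maps \emph{into} $X$, whereas (b) and (d) leave very few analytic objects \emph{on} $X$. The next theorem makes this precise.

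\begin{theorem}\label{T:cons}
The surface $X$ of Theorem \ref{T:main} is an Oka manifold and is diffeomorphic to $\R^4$. Every closed analytic subset of $X$ other than $X$ itself is discrete. All meromorphic functions on $X$, all plurisubharmonic functions on $X$, and all holomorphic maps from $X$ to K\"ahler manifolds are constant. All meromorphic vector fields and meromorphic $1$-forms on $X$ are zero.
\end{theorem}

The absence of curves is special to dimension two: in higher dimensions, every increasing union of Stein manifolds contains closed curves (Example \ref{Ex:higher}). Non-K\"ahler complex structures on $\R^4$ were first constructed by Di Scala, Kasuya and Zuddas \cite{DKZ}. Theirs contain compact curves, so the obstruction is visible on a compact set. In $X$, by contrast, every compact set has a neighbourhood biholomorphic to the ball.

We stress that the maps $\Psi_j$ are not injective on all of $\C^2$. We do not prove that $X$ is a long $\C^2$. So we settle the questions of \cite{BF} for unions of balls, but not in the form in which they were posed. Example \ref{Ex:ratconv} explains why the embeddings of \cite{BF} cannot be used in our argument.
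\medskip

As in \cite{F76}, the manifold is a direct limit. To build the bonding maps we use Serre's description of $\C^*\times\C^*$ as an affine line bundle over an elliptic curve $E$ (see \cite[Chapter VI, \S 3]{Ha}). When the fibres are rescaled, this bundle degenerates to $E\times\C$, which is filled by compact curves. Close to the limit, these curves survive as real tori in $\C^2$ that are holomorphic outside a small patch, whose position we may choose. It is a familiar principle that null-homologous positive cycles obstruct K\"ahler and taming forms \cite{Su,HL}. We apply it, with an error term, to these tori, and find that every closed positive current on $\C^2$ is almost tangent to them. We then compose with a shear that makes the tori pass many times through a given open set. This forces every closed positive current to have large mass there.

The estimates are proved in \S\ref{S:lemmas}, and the theorems in \S\ref{S:proofs}. In \S\ref{S:ex} we discuss the roles of rational convexity and of the dimension.

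\section{Preliminary lemmas}\label{S:lemmas}

We write $D(a;r)$ for the open disc with centre $a$ and radius $r$, and $|A|$ for the area of $A\subset\C$. Functions are integrated against Lebesgue measure, and the subscripts $z,\bar z,y,\bar y,w,\bar w$ denote complex partial derivatives. We set
\[
\Lambda:=\Z+i\Z,\qquad G:=D(0;1/2),\qquad Q:=\{z:|{\rm Re}\,z|\leq 1/2,\ |{\rm Im}\,z|\leq 1/2\}.
\]
The Euclidean K\"ahler form of $\C^2$ is denoted by $\beta$. For a real $2$-form $\omega$ on an open subset of $\C^2$ we define the functions
\[
|\omega|:=\max_{|\xi|=|\eta|=1}|\omega(\xi,\eta)|,\qquad \ell(\omega):=\min_{|\xi|=1}\omega(\xi,i\xi).
\]

For $t>0$, let
\begin{equation}\label{E:Phi}
\Phi_t(z,y):=\big(e^{\pi i(z+y/t)},\ e^{\pi(z-y/t)}\big).
\end{equation}
This map is locally biholomorphic on $\C^2$. Two points have the same image precisely when their difference $(z,y)$ satisfies $z+y/t\in2\Z$ and $z-y/t\in2i\Z$. Hence
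\begin{equation}\label{E:deck}
\Phi_t(z',y')=\Phi_t(z,y)\iff (z',y')=(z+\lambda,\,y+t\bar\lambda)\ \text{ for some }\lambda\in\Lambda.
\end{equation}
In particular, $\Phi_t$ is injective on $G\times\C$. The first lemma provides the tori mentioned in \S\ref{S:intro}.

\begin{lemma}\label{L:tori}
Let $A\subset G$ be a non-empty open set. There is a smooth function $g:\C\to\C$ such that
\begin{enumerate}
\item[a)] $g(z+\lambda)=g(z)+\bar\lambda$ for all $z\in\C$ and $\lambda\in\Lambda$;
\item[b)] on $Q$, the function $g_{\bar z}$ vanishes outside a compact subset of $A$;
\item[c)] for all $t>0$ and $c\in\C$, the map $\theta(z):=\Phi_t(z,c+tg(z))$ is $\Lambda$-periodic, and $\int_Q\theta^*\omega=0$ for every smooth closed $2$-form $\omega$ on $\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth function with compact support in $A$ and with integral $1$, and let $\kappa$ be its $\Lambda$-periodic extension. Its Fourier series has the form
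\[
\kappa=1+\sum_{\mu\in\Lambda\setminus\{0\}}\kappa_\mu e_\mu,\qquad e_\mu(z):=e^{\pi i(\bar\mu z+\mu\bar z)},
\]
with rapidly decreasing coefficients. The function
\[
g(z):=\bar z+\sum_{\mu\in\Lambda\setminus\{0\}}\frac{\kappa_\mu}{\pi i\mu}\,e_\mu(z)
\]
is smooth and satisfies (a). Since $g_{\bar z}=\kappa$, it also satisfies (b). By (a) and \eqref{E:deck}, $\theta$ descends to a smooth map from the torus $\C/\Lambda$ to $\C^2$. Closed $2$-forms on $\C^2$ are exact, so (c) follows from Stokes' theorem.
\end{proof}

A closed positive $(1,1)$-current that is tangent to the discs $G\times\{y\}$ is an average of these discs; see the support theorems in \cite[Chapter III, \S 2]{De}. The next lemma says that currents pulled back by $\Phi_t$ are almost tangent to these discs, and gives a quantitative form of the conclusion. It will be important that the constant $4$ in \eqref{E:vert} does not depend on $A$.

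\begin{lemma}\label{L:flat}
Let $A\subset G$ be a non-empty open set, and let $c\in\C$ and $s>0$. There are constants $C,t_0>0$ with the following property. Let $0<t\leq t_0$, let $u$ be a smooth plurisubharmonic function on $\C^2$, and put
\[
U:=u\circ\Phi_t,\qquad M:=\int_{A\times D(c;3s)}U_{y\bar y}.
\]
Then
\begin{align}
\int_{G\times D(c;s)}U_{y\bar y}&\leq \frac{4M}{|A|},\label{E:vert}\\
\int_{G\times D(c;s)}U_{z\bar z}&\leq Ct^2M.\label{E:horiz}
\end{align}
\end{lemma}

\begin{proof}
Let $g$ be given by Lemma \ref{L:tori}, and set
\[
\gamma:=\sup_G\,(|g|+|g_z|+|g_{\bar z}|),\qquad t_0:=\frac{s}{8\gamma}.
\]
By adding $\eps|\cdot|^2$ to $u$ and letting $\eps\to0$ at the end, we may assume that $U$ is strictly plurisubharmonic. Let $\Levi$ denote the Levi form of $U$, regarded as a function of a tangent vector, and put $H:=\Levi(1,tg_z)\geq0$. Let $V(z):=D(c+tg(z);2s)$, so that $D(c;s)\subset V(z)\subset D(c;3s)$ for $z\in G$. Define
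\[
h(z):=\int_{V(z)}H(z,\cdot),\qquad k(z):=\int_{V(z)}U_{y\bar y}(z,\cdot).
\]

The pull-back of $\ddb U$ under a smooth map $F:\C\to\C^2$ is
\[
\big(\Levi(F_z)-\Levi(F_{\bar z})\big)\,i\,dz\wedge d\bar z.
\]
For $F(z)=(z,c'+tg(z))$, the coefficient equals $H-t^2|g_{\bar z}|^2U_{y\bar y}$, evaluated at $F(z)$. By Lemma \ref{L:tori}(c), applied to $\omega=\ddb u$, its integral over $Q$ is zero. We integrate this identity over $c'\in D(c;2s)$ and use Lemma \ref{L:tori}(b) to get
\begin{equation}\label{E:stokes}
\int_Gh\ \leq\ \int_Qh\ =\ t^2\int_A|g_{\bar z}|^2k\ \leq\ t^2\gamma^2M.
\end{equation}

Next, choose a smooth function $\psi:\C\to[0,1]$ with compact support in $D(c;2s)$, such that $\psi=1$ on $D(c;s)$ and $|\psi_y|=|\psi_{\bar y}|\leq1/s$. Let $m(z)$ be the integral over $y\in\C$ of
\[
\psi\big(y-tg(z)\big)^2\,U_{y\bar y}(z,y).
\]
The function $m$ is smooth and positive. We differentiate under the integral sign, and integrate the term containing $U_{zy\bar y}$ by parts in $y$. This gives
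\[
m_z=-\int_\C2\psi\psi_y\,\big(U_{z\bar y}+tg_zU_{y\bar y}\big)\ -\ t\,\overline{g_{\bar z}}\int_\C2\psi\psi_{\bar y}\,U_{y\bar y},
\]
where $\psi$ and its derivatives are evaluated at $y-tg(z)$. The Cauchy--Schwarz inequality for the Levi form, applied to the vectors $(1,tg_z)$ and $(0,1)$, reads
\[
|U_{z\bar y}+tg_zU_{y\bar y}|^2\leq H\,U_{y\bar y}.
\]
Combining it with the Cauchy--Schwarz inequality for integrals, we obtain
\[
|\nabla\sqrt m|=\frac{|m_z|}{\sqrt m}\leq\frac2s\Big(\sqrt h+t|g_{\bar z}|\sqrt k\Big).
\]
Let $a$ be the mean value of $\sqrt m$ over $G$. The Poincar\'e inequality holds on $G$ with constant $1$. Hence, by \eqref{E:stokes},
\[
\|\sqrt m-a\|_{L^2(G)}\leq\|\nabla\sqrt m\|_{L^2(G)}\leq\frac{4t\gamma}{s}\sqrt M\leq\frac12\sqrt M.
\]
Since $\int_Am\leq M$, it follows that $a|A|^{1/2}\leq\frac32\sqrt M$. As $|A|\leq|G|<1$, we conclude that
\[
\|\sqrt m\|_{L^2(G)}\leq a+\tfrac12\sqrt M\leq2\sqrt{M/|A|}.
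\]
The left-hand side of \eqref{E:vert} is at most $\int_Gm$, so \eqref{E:vert} is proved.

Finally, $(1,0)=(1,tg_z)-tg_z(0,1)$, whence $U_{z\bar z}\leq2H+2t^2\gamma^2U_{y\bar y}$ on $G\times\C$. Thus \eqref{E:stokes} and \eqref{E:vert} give \eqref{E:horiz} with $C=2\gamma^2(1+4/|A|)$.
\end{proof}

Given a compact set $K\subset\C^2$, we call a map $\phi:\C^2\to\C^2$ \emph{$K$-admissible} if it is locally biholomorphic everywhere and is injective on a neighbourhood of $K$. For a positive integer $N$, put
\begin{equation}\label{E:phi}
f(z):=e^{Nz},\qquad\sigma(z,w):=(z,w-f(z)),\qquad\phi:=\Phi_t\circ\sigma.
\end{equation}
The shear $\sigma$ preserves Lebesgue measure, and $\phi$ is $K$-admissible whenever $K\subset G\times\C$. Up to affine changes of the source, these are the maps in the next two lemmas. In both proofs, $N$ is chosen first and $t$ afterwards.

\begin{lemma}\label{L:mass}
Let $\emptyset\neq L\subset O\subset K\subset\C^2$, with $L$ and $K$ compact and $O$ open, and let $\delta>0$. There is a $K$-admissible map $\phi$ such that
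\begin{enumerate}
\item[a)] for every smooth plurisubharmonic function $u$ on $\C^2$,
\[
\int_L\ddb(u\circ\phi)\wedge\beta\ \leq\ \delta\int_O\ddb(u\circ\phi)\wedge\beta;
\]
\item[b)] for every smooth closed real $2$-form $\omega$ on $\C^2$ with $\ell(\omega)\geq0$,
\[
\inf_O\ell(\phi^*\omega)\ \leq\ \delta\,\sup_O|\phi^*\omega|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $O$ is an open neighbourhood of $L$, it contains a point at which ${\rm Re}\,z$ exceeds $\max_L{\rm Re}\,z$. The assertion is invariant under translations and dilations of the source. We may therefore assume that, for some $s\in(0,1/8]$,
\[
K\subset G\times G,\qquad L\subset\{{\rm Re}\,z<0\},\qquad D(0;4s)\times D(0;4s)\subset O.
\]
We take $\phi$ as in \eqref{E:phi}.
\smallskip

\noindent{\em Step 1. The patches.} Cover $\overline{D}(0;2)$ by discs $D(c_j;s)$, $j=1,\dots,J$, with $c_j\neq0$. Let $D_j$ be the disc with centre $-c_j$ and radius $\min(s,|c_j|/2)$, and define
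\[
A_j:=\{z\in D(0;4s):f(z)\in D_j\}\subset G.
\]
If $z\in A_j$ and $y\in D(c_j;3s)$, then $|y+f(z)|<4s$. That is,
\begin{equation}\label{E:inO}
A_j\times D(c_j;3s)\subset\sigma(O).
\end{equation}
A branch of the logarithm maps $D_j$ onto a bounded open set $E_j$. When $N$ is large, $A_j$ contains the pairwise disjoint sets $(E_j+2\pi i\nu)/N$ for all integers $\nu$ with $|\nu|\leq sN/\pi$. There are at least $sN/\pi$ of these, and each has area $|E_j|/N^2$. Also $|f'|=N|f|\geq N|c_j|/2$ on $A_j$. So there is a $b>0$, independent of $N$, such that for all large $N$ and all $j$,
\begin{equation}\label{E:patch}
|A_j|\geq b/N,\qquad |f'|\geq bN\ \text{ on }A_j.
\end{equation}
We fix $N$ so large that \eqref{E:patch} holds, that $|f|\leq1/2$ and $|f'|\leq1$ on $L$, and that
\begin{equation}\label{E:N}
\frac1N\Big(2+\frac{48J}{b^3}\Big)\leq\delta.
\end{equation}
Note that $\sigma(L)\subset G\times D(0;1)$.
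\smallskip

\noindent{\em Step 2. Part {\rm(a)} holds for all small $t$.} Let $u$ be smooth and plurisubharmonic on $\C^2$. Put $U:=u\circ\Phi_t$ and $v:=u\circ\phi=U\circ\sigma$, and let
\[
I:=\int_O(v_{z\bar z}+v_{w\bar w}),\qquad M_j:=\int_{A_j\times D(c_j;3s)}U_{y\bar y}.
\]
We must show that $\int_L(v_{z\bar z}+v_{w\bar w})\leq\delta I$. At points that correspond under $\sigma$, we have $v_{w\bar w}=U_{y\bar y}$, while $v_{z\bar z}$ is the value of the Levi form of $U$ on the vector $(1,-f')$. Therefore
\begin{equation}\label{E:triangle}
v_{z\bar z}\leq2U_{z\bar z}+2|f'|^2U_{y\bar y},\qquad |f'|^2U_{y\bar y}\leq2v_{z\bar z}+2U_{z\bar z}.
\end{equation}

We apply Lemma \ref{L:flat} to each of the finitely many triples $(A_j,c_j,s)$. By \eqref{E:inO}, $M_j\leq I$. Summing \eqref{E:horiz} over $j$, we see that
\begin{equation}\label{E:small}
\int_{G\times D(0;2)}U_{z\bar z}\leq\frac IN
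\end{equation}
for all $t$ below a threshold that does not depend on $u$.

Suppose that $D(c_j;s)$ meets $D(0;1)$. Then $D(c_j;3s)\subset D(0;2)$. We integrate the second inequality of \eqref{E:triangle} over $A_j\times D(c_j;3s)$. By \eqref{E:inO}, \eqref{E:patch} and \eqref{E:small}, this gives
\[
b^2N^2M_j\leq2I+2I/N\leq4I.
\]
Summing \eqref{E:vert} over these $j$, we get
\[
\int_{G\times D(0;1)}U_{y\bar y}\ \leq\ J\cdot\frac{4N}{b}\cdot\frac{4I}{b^2N^2}\ =\ \frac{16J}{b^3N}\,I.
\]
The first inequality of \eqref{E:triangle}, together with \eqref{E:small} and \eqref{E:N}, now yields
\[
\int_L(v_{z\bar z}+v_{w\bar w})\leq\int_{G\times D(0;1)}(2U_{z\bar z}+3U_{y\bar y})\leq\frac1N\Big(2+\frac{48J}{b^3}\Big)I\leq\delta I.
\]

\noindent{\em Step 3. Part {\rm(b)} holds for all small $t$.} The map $F_0(z):=(z,f(z)-1)$ sends $0$ to the origin. Choose discs $\Delta_0\Subset\Delta_1\Subset G$, centred at $0$, such that
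\begin{equation}\label{E:areas}
F_0(\overline{\Delta}_1)\subset O,\qquad{\rm Area}\,F_0(\Delta_0)<\delta\,{\rm Area}\,F_0(\Delta_1\setminus\Delta_0).
\end{equation}
Let $g$ be given by Lemma \ref{L:tori} with $A=\Delta_0$, and put $F_t(z):=(z,f(z)-1+tg(z))$. For small $t$, \eqref{E:areas} remains true with $F_t$ in place of $F_0$. Since $\phi(F_t(z))=\Phi_t(z,-1+tg(z))$, the form $F_t^*\phi^*\omega$ has integral zero over $Q$. This form is non-negative on $Q\setminus\Delta_0$, where $F_t$ is holomorphic. Hence
\begin{align*}
\inf_O\ell(\phi^*\omega)\cdot{\rm Area}\,F_t(\Delta_1\setminus\Delta_0)
&\leq\int_{Q\setminus\Delta_0}F_t^*\phi^*\omega=-\int_{\Delta_0}F_t^*\phi^*\omega\\
&\leq\sup_O|\phi^*\omega|\cdot{\rm Area}\,F_t(\Delta_0),
\end{align*}
and (b) follows.
\end{proof}

The last lemma is needed only for Theorem \ref{T:main}(d). In it, compactness of a family of vector fields refers to locally uniform convergence.

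\begin{lemma}\label{L:fol}
Let $p\in W\subset K\subset\C^2$, with $W$ open and $K$ compact. Let $\fields$ be a compact family of nowhere-vanishing holomorphic vector fields on $W$, and let $\dirs\subset\mathbb{P}^1$ be a non-empty open set of directions. There is a $K$-admissible map $\phi$ with the following property: if $\fol$ is a foliation of $\C^2$ and $\xi\in\fields$ is tangent to $\phi^*\fol$, then the direction of $\xi(p)$ lies in $\dirs$.
\end{lemma}

\begin{proof}
After a complex-affine change of the source, we may assume that $p=0$, that $[0:1]\in\dirs$, and that $K\subset G\times G$. Let $\fields'$ be the compact set of those $\xi\in\fields$ whose direction at $0$ is not in $\dirs$. Writing $\xi=(a,b)$, we see that $|a(0)|$ is bounded away from zero on $\fields'$. We take $\phi$ as in \eqref{E:phi}, and show that no $\xi\in\fields'$ is tangent to a foliation of the form $\phi^*\fol$.

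The push-forward $\sigma_*\xi$ has components $(a,b-f'a)\circ\sigma^{-1}$. Differentiation in $z$ with $y$ fixed corresponds under $\sigma$ to the operator $P:=\partial_z+f'\partial_w$. So the smooth function $U^\xi:=\log|\sigma_*\xi|^2$ satisfies
\[
U^\xi_{z\bar z}\circ\sigma=\frac{|aPb-bPa-f''a^2|^2}{(|a|^2+|b-f'a|^2)^2}.
\]
At the origin $f''=N^2$, while $aPb-bPa=O(N)$ uniformly on $\fields'$. We fix $N$ so large that $U^\xi_{z\bar z}>0$ at $\sigma(0)=(0,-1)$ for every $\xi\in\fields'$. By compactness, there are a disc $A\subset G$ centred at $0$ and constants $s,c_0,C_0>0$ such that $A\times D(-1;3s)\Subset\sigma(W)$ and
\begin{equation}\label{E:bounds}
U^\xi_{z\bar z}\geq c_0,\quad U^\xi_{y\bar y}\leq C_0\qquad\text{on }A\times D(-1;3s),\ \text{ for all }\xi\in\fields'.
\end{equation}

Suppose that $\xi\in\fields'$ is tangent to $\phi^*\fol$. Denote the coordinates of the target by $(\zeta_1,\zeta_2)$. Since holomorphic line bundles on $\C^2$ are trivial, $\fol$ is generated by an entire vector field $\alpha=(\alpha_1,\alpha_2)$ with isolated zeros. Under $\Phi_t$, the fields $\zeta_1\partial/\partial\zeta_1$ and $\zeta_2\partial/\partial\zeta_2$ pull back to linearly independent constant fields $v_1$ and $v_2$. Thus $\zeta_1\zeta_2\alpha$ pulls back to $Z\circ\Phi_t$, where $Z:=\zeta_2\alpha_1v_1+\zeta_1\alpha_2v_2$ is an entire map.

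The image of $\Phi_t$ omits the axes, so $Z\circ\Phi_t$ has isolated zeros. On $\sigma(W)$ it is the product of $\sigma_*\xi$ and a holomorphic function. The zeros of this function are isolated, so it has none. Hence the plurisubharmonic function $u:=\log|Z|^2$ is smooth on $\phi(W)$, and $u\circ\Phi_t-U^\xi$ is pluriharmonic on $\sigma(W)$. We apply \eqref{E:horiz}, with $c=-1$, to the standard regularizations of $u$, which converge to $u$ in $\mathcal{C}^2$ on compact subsets of $\phi(W)$. In the limit, \eqref{E:bounds} gives $c_0\leq9CC_0t^2$. None of these constants depends on $t$, $\xi$ or $\fol$, so we have a contradiction once $t$ is small enough.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

\begin{proof}[{\bf 3.1. The proof of Theorem \ref{T:main}}]
We shall choose inductively open balls $B_j\subset\C^2$ centred at $0$, and $\overline{B}_j$-admissible maps $\phi_j$. Write
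\[
\phi_{k,j}:=\phi_{j-1}\circ\dots\circ\phi_k\quad(k<j),\qquad\phi_{j,j}:={\rm id}.
\]
We start with the unit ball $B_1$ and with $\phi_1={\rm id}$. Once $\phi_j$ has been chosen, we take $B_{j+1}$ so large that
\begin{equation}\label{E:nest}
\phi_j(\overline{B}_j)\subset B_{j+1},\qquad\phi_{k,j+1}(\{|p|\leq j\})\subset B_{j+1}\quad\text{for all }k\leq j.
\end{equation}
In particular, $\phi_{k,j}$ is locally biholomorphic on $\C^2$ and maps $B_k$ injectively into $B_j$. The choice of $\phi_j$ for $j\geq2$ depends on the parity of $j$.
\smallskip

\noindent{\em Even steps.} Assign in advance to each even $j$ a positive integer $k(j)<j$, in such a way that every positive integer occurs infinitely often. Let $j$ be even, and write $k=k(j)$ and $F=\phi_{k+1,j}$. Choose $\Gamma\geq1$ with $\Gamma^{-1}\beta\leq F^*\beta\leq\Gamma\beta$ on $B_{k+1}$. Let $\phi_j$ be the map given by Lemma \ref{L:mass} for
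\[
L=F(\phi_k(\overline{B}_k)),\qquad O=F(B_{k+1}),\qquad K=\overline{B}_j,\qquad\delta=\frac{1}{j\Gamma^2}.
\]
Pulling back by $F$ changes each side of the inequalities in that lemma by a factor of at most $\Gamma$. Hence, for all $u$ and $\omega$ as in the lemma,
\begin{align}
\int_{\phi_k(\overline{B}_k)}\phi_{k+1,j+1}^*(\ddb u)\wedge\beta&\leq\frac1j\int_{B_{k+1}}\phi_{k+1,j+1}^*(\ddb u)\wedge\beta,\label{E:evenA}\\
\inf_{B_{k+1}}\ell(\phi_{k+1,j+1}^*\omega)&\leq\frac1j\sup_{B_{k+1}}|\phi_{k+1,j+1}^*\omega|.\label{E:evenB}
\end{align}

\noindent{\em Odd steps.} Fix two disjoint non-empty open sets $\dirs_1,\dirs_2\subset\mathbb{P}^1$. Enumerate in advance the quadruples $(k,W,n,\nu)$, where $k$ and $n$ are positive integers, $\nu\in\{1,2\}$, and $W\subset\C^2$ is an open ball with rational radius and rational centre $p_W$. Let $\fields(W,n)$ be the family of holomorphic vector fields $\xi$ on $W$ with $1/n\leq|\xi|\leq n$. It is compact by Montel's theorem.

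For odd $j\geq3$, take the first quadruple, not yet used, for which $k\leq j$ and $W\subset B_k$. We push $W$, $p_W$, $\fields(W,n)$ and the set $\dirs_\nu$ of directions at $p_W$ forward by $\phi_{k,j}$, and apply Lemma \ref{L:fol} with $K=\overline{B}_j$. This gives a map $\phi_j$ with the following property:
\begin{enumerate}
\item[$(*)$] If $\fol$ is a foliation of $\C^2$ and $\xi\in\fields(W,n)$ is tangent to $\phi_{k,j+1}^*\fol$, then the direction of $\xi(p_W)$ lies in $\dirs_\nu$.
\end{enumerate}
Every quadruple with $W\subset B_k$ is used at some step.
\smallskip

Let $X$ be the direct limit of the open embeddings $\phi_j:B_j\to B_{j+1}$. Denote the canonical embeddings by $\iota_j:B_j\to X$, and put $X_j:=\iota_j(B_j)$. Then $X$ is a connected, Hausdorff, second countable complex surface, and $X_j\Subset X_{j+1}$ by \eqref{E:nest}. We now verify the four assertions.
\smallskip

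\noindent(a) For $p\in\C^2$ and $j\geq\max(k,|p|)$, condition \eqref{E:nest} allows us to define
\[
\Psi_k(p):=\iota_{j+1}(\phi_{k,j+1}(p)).
\]
This does not depend on $j$, because $\iota_{j+2}\circ\phi_{j+1}=\iota_{j+1}$ on $B_{j+1}$. The map $\Psi_k$ is locally biholomorphic and equals $\iota_k$ on $B_k$. Moreover,
\begin{equation}\label{E:compat}
\Psi_k=\Psi_j\circ\phi_{k,j}\quad\text{on }\C^2,\qquad k\leq j.
\end{equation}

\noindent(b) Let $T$ be a closed positive $(1,1)$-current on $X$, and fix $k$. Currents can be pulled back by locally biholomorphic maps, so $\mu:=\Psi_{k+1}^*T\wedge\beta$ is a positive Radon measure on $\C^2$. Let $j$ be even with $k(j)=k$. The closed positive current $\Psi_{j+1}^*T$ on $\C^2$ equals $\ddb u$ for some plurisubharmonic function $u$. Let $u_\eps$ be the standard regularizations of $u$. By \eqref{E:compat}, the positive measures $\phi_{k+1,j+1}^*(\ddb u_\eps)\wedge\beta$ converge weakly to $\mu$. Under weak convergence, the mass of an open set is lower semicontinuous and the mass of a compact set is upper semicontinuous. So \eqref{E:evenA}, applied to $u_\eps$, gives
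\[
\mu(\phi_k(B_k))\leq\frac1j\,\mu(\overline{B}_{k+1}).
\]
The number $\mu(\overline{B}_{k+1})$ is finite, and this inequality holds for infinitely many $j$. Hence $\mu(\phi_k(B_k))=0$. A positive current with zero trace vanishes, so $T=0$ on $X_k$. As $k$ was arbitrary, $T=0$.
\smallskip

\noindent(c) Suppose that $\omega$ is a taming symplectic form on $X$. We apply \eqref{E:evenB} to $\Psi_{j+1}^*\omega$, for the even $j$ with $k(j)=1$. By \eqref{E:compat},
\[
\inf_{B_2}\ell(\Psi_2^*\omega)\leq\frac1j\sup_{B_2}|\Psi_2^*\omega|
\]
for infinitely many $j$. This is impossible, since $\ell(\Psi_2^*\omega)$ and $|\Psi_2^*\omega|$ are positive continuous functions on $\overline{B}_2$.
\smallskip

\noindent(d) Suppose that $\fol$ is a foliation of $X$. Near a regular point of $\Psi_1^*\fol$ in $B_1$, we can find a rational ball $W\subset B_1$, an integer $n$, and a field $\xi\in\fields(W,n)$ tangent to $\Psi_1^*\fol$. For every $j$ we have $\Psi_1^*\fol=\phi_{1,j+1}^*(\Psi_{j+1}^*\fol)$. We may therefore apply $(*)$ to both $(1,W,n,1)$ and $(1,W,n,2)$. It follows that the direction of $\xi(p_W)$ lies in $\dirs_1\cap\dirs_2=\emptyset$, a contradiction.
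\end{proof}

\begin{proof}[{\bf 3.2. The proof of Theorem \ref{T:cons}}]
Recall that $X$ is an Oka manifold if every holomorphic map $h$ to $X$ from a neighbourhood of a compact convex set $S\subset\C^m$ can be approximated uniformly on $S$ by holomorphic maps $\C^m\to X$; see \cite[Chapter 5]{Fo}. Given $h$, choose $j$ with $h(S)\subset X_j$. Approximate $\iota_j^{-1}\circ h$ on $S$ by polynomial maps $P:\C^m\to\C^2$. Then the entire maps $\Psi_j\circ P$ approximate $h$.

By the Brown--Stallings theorem (see \cite{Mi}), a smooth manifold is diffeomorphic to $\R^n$ if each of its compact subsets lies in an open subset diffeomorphic to $\R^n$. Hence $X$ is diffeomorphic to $\R^4$.

A one-dimensional irreducible component of a closed analytic subset of $X$ would define a non-zero closed positive current of integration. So every proper closed analytic subset is discrete. If a non-constant meromorphic function $h$ took the value $c$ at a point where it is holomorphic, then the zero divisor of $h-c$ would be a non-empty curve. Thus meromorphic functions are constant.

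Let $u\not\equiv-\infty$ be plurisubharmonic on $X$. By Theorem \ref{T:main}(b), $u$ is pluriharmonic. The same assertion, applied to $\ddb e^u=e^u\,i\partial u\wedge\overline{\partial}u$, shows that $u$ is constant. If $h$ maps $X$ holomorphically to a K\"ahler manifold, then the pull-back of the K\"ahler form is closed and positive. It therefore vanishes, and so $dh=0$.

Finally, a non-zero meromorphic vector field or $1$-form on a surface defines a foliation, after its divisorial zeros and poles are divided out locally. This is excluded by Theorem \ref{T:main}(d).
\end{proof}

\section{Examples}\label{S:ex}

The first example exhibits the feature of $\Phi_t$ that the embeddings of \cite{BF} lack: it destroys rational convexity. The second shows that Lemma \ref{L:mass} is impossible without this feature. The third concerns dimensions greater than two.

\begin{example}\label{Ex:hull}
A small bidisc whose image has a large rational hull.
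\end{example}

Let $0<\eps<1/2$ and $A=D(0;\eps)$, and let $g$ be given by Lemma \ref{L:tori}. Take $t$ so small that $|tg|\leq\eps$ on $\overline{A}$. Put $S:=\Phi_t(\overline{A}\times\overline{A})$ and $\theta(z):=\Phi_t(z,tg(z))$. If a polynomial $P$ has no zeros on $S$, then $P\circ\theta$ has no zeros on $\overline{A}$, and so has winding number zero along $\partial A$. This function is holomorphic on the bordered Riemann surface $(\C/\Lambda)\setminus A$. By the argument principle, it has no zeros there either. Thus the rational hull of $S$ contains the whole torus $\theta(\C)$. By \eqref{E:deck}, the point $\theta(1/2)$ of this torus lies outside the entire tube $\Phi_t(G\times\C)$.

\begin{example}\label{Ex:ratconv}
Embeddings with rationally convex image.
\end{example}

We use the following result of Nemirovski \cite{Ne}, which is based on the work of Duval and Sibony \cite{DS}. Let $\rho$ be a smooth strictly plurisubharmonic function on an open subset of $\C^n$, and suppose that $\{\rho\leq0\}$ is compact. Then this set is rationally convex if and only if $\ddb\rho$ extends from a neighbourhood of it to a K\"ahler form on $\C^n$.

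Let $K$ be the closed ball of radius $R$ about $0$. Let $\phi$ be holomorphic and injective near $K$, with $\phi(K)$ rationally convex. Taking $\rho=|\phi^{-1}|^2-R^2$, we obtain a smooth plurisubharmonic function $u$ on $\C^2$ such that $\ddb(u\circ\phi)=2\beta$ on $K$. So the inequality of Lemma \ref{L:mass}(a) fails for this $\phi$ as soon as $\delta<{\rm vol}(L)/{\rm vol}(O)$. To obtain a long $\C^2$ by our method, one would thus need an injective holomorphic map $\C^2\to\C^2$ that takes some closed ball to a set that is not rationally convex. We do not know whether such a map exists.

\begin{example}\label{Ex:higher}
Unions of Stein manifolds of dimension $n\geq3$.
\end{example}

Let $Y$ be a connected $n$-dimensional manifold that is an increasing union of Stein open sets. By a theorem of Col\c{t}oiu \cite{Co}, $Y$ is $2$-complete. This means that it has a smooth exhaustion function whose Levi form has at least $n-1$ positive eigenvalues at each point. Drinovec Drnov\v sek and Forstneri\v c \cite{DF} have shown that a manifold admits a proper holomorphic map from the disc if it has an exhaustion function with at least two positive Levi eigenvalues everywhere. For $n\geq3$ this applies to $Y$. By Remmert's theorem, the image of such a map is a closed complex curve. Hence the assertion about analytic subsets in Theorem \ref{T:cons} has no analogue in higher dimensions.

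\end{document}
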